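\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newcommand{\sm}{\setminus}
\newcommand{\sref}[1]{\textbf{\ref{#1}}}
\newcommand{\QED}{\hfill$\blacksquare$\par\medskip}
\newcommand{\inQED}{\hfill$\square$\par\medskip}
\newcommand{\pf}{\noindent\textsl{Proof.} }
\newcommand{\head}[1]{\par\medskip\noindent\textsc{#1} }
\newcommand{\sect}[1]{\par\bigskip\refstepcounter{section}%
  \noindent\textbf{\S\thesection\ #1.}\quad}
\newenvironment{statement}
  {\par\medskip\refstepcounter{equation}\noindent\textbf{\theequation.}\ \itshape}
  {\par\medskip}

\begin{document}

\begin{center}
{\Large\textsc{A direct proof of the Kelmans-Seymour conjecture\\[2pt] for apex graphs}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent\textbf{Abstract.}
We give a short self-contained proof that every $5$-connected nonplanar apex graph
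contains a subdivided $K_5$. Earlier proofs find a $K_4^-$ and then appeal to a theorem
of Ma and Yu. Ours needs neither that theorem nor discharging. It uses only Menger's
theorem and textbook facts about plane graphs.

\head{Keywords.} Subdivided $K_5$, apex graphs, Menger's theorem.

\head{Preamble.} Graphs are finite and simple, and undefined terms follow~\cite{Diestel}.
A subdivision of $K_5$ is called a $TK_5$, and $K_4^-$ is $K_4$ less one edge. We identify
a set of vertices with the subgraph it induces. The \emph{neighbours} of a set are the
vertices outside it that are adjacent to one of its members. For a path $Q$, the subpath
from $x$ to $y$ is $[xQy]$, and its interior is $(xQy)$.\par}

\sect{Introduction}
Kelmans and Seymour independently conjectured that every $5$-connected nonplanar graph
contains a $TK_5$. He, Wang and Yu proved this in a series of four papers ending
with~\cite{HWY4}. A graph is \emph{apex} if the deletion of some vertex makes it planar.
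Our subject is the apex case of the conjecture.

\begin{statement}\label{main}
Every $5$-connected nonplanar apex graph contains a $TK_5$.
\end{statement}

Aigner-Horev and Krakovski obtained \sref{main} by combining the next two results.

\begin{statement}\label{AHK}
\textup{\textbf{(Aigner-Horev and Krakovski~\cite{AHK})}}
Every $5$-connected nonplanar apex graph has a $TK_5$ or a $K_4^-$ among its subgraphs.
\end{statement}

\begin{statement}\label{MY}
\textup{\textbf{(Ma and Yu~\cite{MY1,MY2})}}
If a $5$-connected nonplanar graph has a $K_4^-$ subgraph, then it contains a $TK_5$.
\end{statement}

The proof in~\cite{AH} also rests on \sref{MY}. So does the simplest proof known to us,
a discharging argument found by Kawarabayashi and, independently, by Ma, Thomas and Yu
(see~\cite{KMY} and the account in~\cite{HWY4}). The discharging reduces to the following
known count (compare~\cite[Lemma~2.1]{HWY1}). Let $G$ be $5$-connected, and let $G-v$ be
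plane with $t$ triangular faces. Euler's formula gives $t\ge 8+\sum_x(d_{G-v}(x)-4)$.
If $G$ has no $K_4^-$, then every triangular face has two vertices not adjacent to $v$,
and a vertex of degree $d\ge5$ in $G-v$ lies on at most $\lfloor d/2\rfloor\le2(d-4)$
triangular faces. Thus $t\le\sum_x(d_{G-v}(x)-4)$, a contradiction.

This count proves \sref{AHK}, but it produces no $TK_5$. The whole difficulty of
\sref{main} is left to \sref{MY}. The proof of that theorem takes two papers, and involves
nonseparating paths, the Watkins-Mesner theorem on circuits through three vertices, and
an analysis of $5$-separations with a planar side. We prove \sref{main} without any of
this. In particular, we obtain \sref{AHK} with its first alternative always holding.

\head{Our proof of} \sref{main}. Let $G-v$ be plane. Roughly, a \emph{pocket} is a set of
vertices inside a circuit $C$ that contains no neighbour of $v$ and has at most two
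neighbours off $C$.
\begin{enumerate}
\item[(S.1)] Given a pocket, we push $C$ inwards past one vertex $w$ and apply Menger's
theorem. We find either a $TK_5$ or a smaller pocket (\S\ref{minimal}).
\item[(S.2)] Menger's theorem also gives a $TK_5$ or a pocket when three neighbours of $v$
share a face, and when some neighbour of $v$ is suitably placed with respect to three
others (\S\ref{finding}).
\item[(S.3)] If (S.2) does not apply, then $v$ has exactly five neighbours, and they
separate $G-v$. A $TK_5$ is then immediate (\S\ref{proof}).
\end{enumerate}
Completing a facial wheel to a $TK_5$ by a fan, and working in a minimal side of a
separation, are ideas taken from~\cite{AHK,KMY,MY1}. The closest relative of (S.1) is
Ma and Yu's result on wheels in a planar side~\cite[Theorem~4.3]{MY1}. No result of these
papers is used below.

\sect{Preliminaries}\label{pre}
From now on $G$ is $5$-connected and nonplanar, the graph $H=G-v$ is embedded in the
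sphere, and $A$ is the set of neighbours of $v$. So $H$ is $4$-connected, $|A|\ge5$, and
no face of $H$ is incident with all of $A$. Vertices of $H$ outside $A$ have degree at
least $5$ in $H$.

\head{Fans.} Let $B$ be a set of vertices and $p\notin B$. A \emph{$(p,B)$-$k$-fan}
consists of $k$ paths from $p$ to $B$ that share only $p$ and meet $B$ only at their
ends. By Menger's theorem~\cite[\S3.3]{Diestel}, if there is no such fan, then some set of
fewer than $k$ vertices other than $p$ meets every path from $p$ to $B$. Each $TK_5$ in
this paper arises as follows.

\begin{statement}\label{build}
Let $w$ and $p$ be two vertices off a circuit $C$. Suppose that they send $3$-fans to the
same three vertices of $C$, and are joined by a further path. If no inner vertex of any of
these seven paths lies on $C$ or on another of them, then together with $C$ they form
a $TK_5$.
\end{statement}

\head{Faces.} Every face of a $2$-connected plane graph is bounded by a circuit. For
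$3$-connected graphs we use a theorem of Tutte; see~\cite[\S4.2]{Diestel}.

\begin{statement}\label{tutte}
If $R$ bounds a face of a $3$-connected plane graph $P$, then $R$ is an induced circuit
and $P-R$ is connected. Hence every vertex of $R$ has a neighbour in $P-R$.
\end{statement}

\head{Rims.} A \emph{rim} is an induced circuit $C$ of $H$, with one of its sides
designated as the \emph{inside}, such that both the set $M$ of vertices of $H$ inside $C$
and the set $W=V(G)\sm(V(C)\cup M)$ are nonempty and connected. Note that $v\in W$.
By \sref{tutte}, the following are rims; we call them \emph{facial}.
\begin{itemize}
\item The boundary of a face of $H$, with $W=\{v\}$.
\item For $u\in A$, the boundary $C_u$ of the face of $H-u$ containing $u$, with
$W=\{u,v\}$. Its vertices are the other vertices that share a face of $H$ with $u$.
\end{itemize}
Every vertex of a facial rim has a neighbour in $M$.

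Let $K,K'\subseteq M$ be disjoint and connected, where $K$ has at least two neighbours on
$C$. Contract $K$ to one vertex. Its edges to $C$ cut the inside into \emph{sectors}, one
for each segment of $C$ between consecutive neighbours of $K$. The set $K'$ lies in a
single sector, so all its neighbours on $C$ lie on the corresponding segment.

\begin{statement}\label{lobe}
Let $C$ be a facial rim, let $t\in M$, and let $K$ be a component of $M-t$. By adding to
$K$ some of its neighbours on $C$, we can obtain a set with at most three neighbours in
$C\cup M$.
\end{statement}

\pf If $K$ has at most two neighbours on $C$, add nothing. Otherwise the connected set
$M\sm K$ lies in one sector of $K$, whose segment has ends $d,d'$, say. Each vertex of
$C$ off this segment has neighbours in $M$, all of them in $K$. Add all these vertices to
$K$. The neighbours of the resulting set in $C\cup M$ are among $d,d',t$. \QED

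\head{Pockets.} A \emph{pocket} $(C;S,Y,Z)$ is a rim $C$ together with a partition
$M=S\cup Y\cup Z$ such that:
\begin{enumerate}
\item[(P.1)] $S$ and $Z$ are nonempty, and no edge joins them;
\item[(P.2)] $|Y|\le2$, and every vertex of $Y$ has a neighbour in $Z$;
\item[(P.3)] $Y\cup Z$ is connected and meets $A$, while $S\cap A=\emptyset$;
\item[(P.4)] every vertex of $C$ has a neighbour in $Y\cup Z$ or two neighbours in $M$.
\end{enumerate}
Its \emph{size} is $|S\cup Y|$. Since $M$ is connected, $Y\ne\emptyset$. Since $H$ is
$4$-connected, every component of $Z$ has at least two neighbours on $C$.

\sect{Minimal pockets}\label{minimal}
This section proves the following.

\begin{statement}\label{pocket}
If there is a pocket, then $G$ contains a $TK_5$.
\end{statement}

\pf Let $(C;S,Y,Z)$ have the least size among all pockets, on all rims. Let $P$ be the
plane graph induced by $S\cup Y$. If $Y$ consists of two nonadjacent vertices, add to $P$
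an edge between them, drawn along a path through $Z$. Then $P$ is connected and $Y$ is a
clique of $P$.

\medskip\noindent(\sref{pocket}.A) \emph{$P$ is $3$-connected.}

\medskip
\pf Suppose that $X$ is a minimal separating set of $P$ with $|X|\le2$. Some component
$S'$ of $P-X$ avoids $Y$. Put $Z'=M\sm(S'\cup X)$. Every component of $P-X$ is adjacent to
every vertex of $X$. Hence $P-S'$ is connected, and so is $X\cup Z'$. A vertex of $X\cap S$
has a neighbour in another component of $P-X$, and a vertex of $X\cap Y$ has one in $Z$;
in both cases the neighbour is in $Z'$. As $Y\cup Z\subseteq X\cup Z'$, we see that
$(C;S',X,Z')$ is a smaller pocket, a contradiction.

It remains to show that $|P|\ge4$. Let $s\in S$, and suppose that $s$ has three neighbours
on $C$. The three edges cut the inside of $C$ into three regions, one of which contains
$Y\cup Z$. One of the three neighbours is not on the boundary of that region. By (P.4) it
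has a neighbour $s'\ne s$ in $S$, which lies in another region. Then $s$ separates $s'$
from $Y$ in $P$, which we have excluded. So $s$ has at most two neighbours on $C$, and
hence at least three in $P$. \inQED

In particular $S=P-Y$ is connected. Let $R$ bound the face of $P$ that contains $C$.
Each vertex of $Y$ is joined to $C$ through $Z$, so $Y\subseteq V(R)$. By \sref{tutte},
$Q=R-Y$ is an induced path, and it contains every neighbour of $C$ in $S$.

The set $S$ lies in one sector of $Y\cup Z$. Let $I$ be the shortest subpath of the
corresponding segment of $C$ that contains all neighbours of $S$ on $C$. The ends of $I$
have neighbours on $Q$. An inner vertex of $I$ has no neighbour in $Y\cup Z$, so by (P.4)
it has at least two on $Q$. The part of the sector outside $R$ is a disc with no vertices
in its interior and with $I$ and $Q$ on its boundary. It contains all edges between $I$
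and $Q$. As these edges do not cross, we may orient $I$ and $Q$ so that
\begin{equation}\label{order}
\mbox{if $c$ precedes $c'$ on $I$, then no neighbour of $c$ on $Q$ comes after one of $c'$.}
\end{equation}

Consider the set formed by $S$ and the inner vertices of $I$. Its only neighbours outside
$W$ are in $Y$ or are ends of $I$. As $G$ is $5$-connected, it has a neighbour in $W$.
Since $S$ has none, some inner vertex $w$ of $I$ has a neighbour in $W$.

Let $w^-,w,w^+$ be consecutive on $I$, in this order. Let $q^-$ be the last neighbour of
$w^-$ on $Q$, and let $q^+$ be the first neighbour of $w^+$ on $Q$. By \eqref{order}, $w$
has two neighbours $a,b$ on the path $T=[q^-Qq^+]$, with $a$ before $b$. Obtain $C'$ from
$C$ by replacing $w^-ww^+$ with $w^-q^-Tq^+w^+$, and put $M'=M\sm V(T)$.

\medskip\noindent(\sref{pocket}.B) \emph{$C'$ is a rim with $M'$ inside. Every vertex of
$C'$ other than $w^-,w^+$ has a neighbour in $Y\cup Z$ or two neighbours in $M'$.}

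\medskip
\pf No vertex lies between $w^-ww^+$ and $T$, so $M'$ is the set of vertices inside $C'$.
It is connected, because $Y\cup Z$ and $P-R$ are connected and every vertex of $R$ has a
neighbour in $P-R$. The vertices of $G$ outside $C'\cup M'$ form the connected set
$W\cup\{w\}$.

If a vertex $c$ precedes $w^-$ on $I$, then $w^-$ is an inner vertex of $I$, and so has a
neighbour on $Q$ before $q^-$. By \eqref{order}, $c$ has no neighbour on $T$. The same
holds for the vertices after $w^+$. So $w^-q^-$ and $w^+q^+$ are the only edges between
$C-w$ and $T$. Hence $C'$ is induced, and the vertices of $C-\{w^-,w,w^+\}$ keep all their
neighbours in $M$. Finally, a vertex of $T$ has degree at least $5$, and its only possible
neighbours outside $M'$ are $w$ and two vertices of $C'$. \inQED

If both $w^-$ and $w^+$ have neighbours in $Y\cup Z$, then $(C';S\sm V(T),Y,Z)$ is a
smaller pocket; here $S\sm V(T)$ is nonempty because it contains $P-R$. So, by symmetry,
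we may assume that $w^+$ has no neighbour in $Y\cup Z$. By (P.4), it has a neighbour $r$
on $Q$ after $q^+$. Put
\[
L=R-[q^-Qr],\qquad K=(P-R)\cup(q^+Qr).
\]
Then $M'$ is the disjoint union of $K$, $\{r\}$, $L$ and $Z$. The set $L\cup Z$ is
connected and contains $Y$, and $r$ has a neighbour in $L$. By (P.4), so has $w^-$,
unless it has a neighbour in $Z$. By \sref{tutte}, $K$ is connected and is adjacent to
each of $a$, $b$, $r$ and $L$. Choose a neighbour $p\in K$ of $b$.

In the subgraph of $P$ induced by $K\cup\{a,r\}\cup L$, contract $L$ to a vertex $\ell$.
Suppose that the resulting graph has a $(p,\{a,r,\ell\})$-$3$-fan. Its path to $a$, its
path to $r$ extended by $rw^+$, and the edge $pb$ form a fan from $p$ to $a,b,w^+$. These
three vertices lie on $C'$ and are adjacent to $w$. The path to $\ell$ extends within
$L\cup Z$ to a vertex of $A$, then to $v$, and then within $W$ to $w$. By \sref{build},
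$G$ contains a $TK_5$.

Suppose then that a set $X$ of at most two vertices, with $p\notin X$, meets all paths
from $p$ to $\{a,r,\ell\}$ in that graph. We derive a contradiction. Let $S'$ be the
component of $K-X$ containing $p$. Since $K$ is adjacent to all of $a,r,\ell$, we have
$S'\ne K$. So $S'$ has a neighbour $t\in X\cap K$.

\medskip\noindent(\sref{pocket}.C) \emph{$S'$ has no neighbour in $L$.}

\medskip
\pf Otherwise $X=\{t,\ell\}$. Then $K\sm S'$ is connected and contains all neighbours of
$a$ and of $r$ in $K$. So $P$ has a path from $a$ to $r$ through $K\sm S'$, and a disjoint
path from $b$ to $L$ through $S'$. This is impossible, since $a,b,r,L$ occur in this order
on the facial circuit $R$. \inQED

Put $X'=X\cap(K\cup\{r\})$. By (\sref{pocket}.C), $S'$ is a component of $M'-X'$. Let $Z'$
be the component of $M'-X'$ containing $L\cup Z$, let $Y'\subseteq X'$ be the set of
neighbours of $Z'$ in $M'$, and let $S''=M'\sm(Y'\cup Z')\supseteq S'$. Then
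$(C';S'',Y',Z')$ satisfies (P.1--3). Since $r$ has a neighbour in $L$, it lies in
$Y'\cup Z'$. So both $w^-$ and $w^+$ have neighbours in $Y'\cup Z'$, and (P.4) follows
from (\sref{pocket}.B). This pocket is smaller than the chosen one, because
$S''\cup Y'\subseteq K\cup\{r\}$. \QED

\sect{Pockets on facial rims}\label{finding}
We now apply \sref{pocket} to each of the two kinds of facial rim.

\begin{statement}\label{face}
If a face of $H$ is incident with three vertices of $A$, then $G$ contains a $TK_5$.
\end{statement}

\pf Let $C$ bound the face, and let $a_1,a_2,a_3\in A$ lie on $C$. Every vertex of $C$ has
at least two neighbours in $M=H-C$, and $M$ meets $A$ because $G$ is nonplanar. By
\sref{lobe} and the $4$-connectivity of $H$, the graph $M$ has no cut vertex.

Let $p\in M$ be a neighbour of $a_1$. If $G[M\cup\{a_2,a_3,v\}]$ has a
$(p,\{a_2,a_3,v\})$-$3$-fan, then \sref{build} applies to $C$, $v$ and $p$. Otherwise a set
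$Y$ of at most two vertices, with $p\notin Y$, meets all paths from $p$ to $\{a_2,a_3,v\}$
in this graph. Let $S$ be the component of $M-Y$ containing $p$.

Suppose that $S$ has at most one neighbour in $M$. As $M$ has no cut vertex, either $S=M$
or $S=M-t$ for some $t$. Then $Y$ contains $a_2,a_3$ and one of $v,t$, which is impossible.
So $Y$ consists of two neighbours of $S$ in $M$, and $S$ is adjacent to none of
$a_2,a_3,v$.

Put $Z=M\sm(S\cup Y)$. If $Z$ were empty, then each of $a_2$, $a_3$ and $S\cup\{a_1\}$
would be adjacent to both vertices of $Y$. With a new vertex placed in the face and joined
to $a_1,a_2,a_3$, we would have a $K_{3,3}$ minor in a plane graph. So $Z\ne\emptyset$.
Each component of $Z$ is adjacent to both vertices of $Y$, as $M$ has no cut vertex. Hence
$(C;S,Y,Z)$ is a pocket, and \sref{pocket} applies. \QED

For $u\in A$, let $D_u$ be the set of vertices of $C_u$ that are not adjacent to $u$.

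\begin{statement}\label{vertex}
If, for some $u\in A$, three vertices of $A\sm\{u\}$ lie outside $D_u$, then $G$ contains
a $TK_5$.
\end{statement}

\pf Let $C=C_u$ and $N=N_H(u)$. If $G-u-D_u$ has a $(v,N)$-$3$-fan, then \sref{build}
applies to $C$, $u$ and $v$. Otherwise a set $X$ of at most two vertices other than $v$
meets all paths from $v$ to $N$ in $G-u-D_u$. Clearly $A\cap N\subseteq X$, so by
hypothesis $A$ meets $M-X$. Let $Z$ be the union of the components of $M-X$ that meet $A$.
Put $Y=X\cap M$ and $S=M\sm(Y\cup Z)$.

Every vertex of $C$ outside $A\cap N$ has at least two neighbours in $M$, and no vertex of
$N\sm X$ has a neighbour in $Z$. If $S$ were empty, then $Y$ would consist of two vertices,
each adjacent to all of $N$. With $u$, these would give a $K_{3,3}$ in $H$. So
$S\ne\emptyset$.

Let $K$ be a component of $Z$. As $M$ is connected, $K$ has a neighbour $t\in Y$. Suppose
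that $t$ is its only neighbour in $X$. Then $K$ is a component of $M-t$ whose neighbours on
$C$ all lie in $D_u$. The set supplied by \sref{lobe} is not adjacent to $u$, so at most
three vertices separate it from $u$ in $H$, a contradiction.

Thus every component of $Z$ is adjacent to every vertex of $X$. This gives (P.2) and
(P.3), and it gives (P.4) for the vertices of $A\cap N$. Hence $(C;S,Y,Z)$ is a pocket,
and \sref{pocket} applies. \QED

\sect{Proof of \ref{main}}\label{proof}
Define a graph $\Gamma$ on $A$ by joining two vertices if they share a face of $H$ but are
not adjacent in $H$. Draw each edge of $\Gamma$ through such a face. By \sref{face}, we may
assume that no face of $H$ is incident with three vertices of $A$, so this drawing has no
crossings. By \sref{vertex}, we may assume that
\begin{equation}\label{two}
\mbox{each vertex of $\Gamma$ is nonadjacent in $\Gamma$ to at most two others.}
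\end{equation}
As $|A|\ge5$, the graph $\Gamma$ has minimum degree at least $2$. Let $\Theta$ be a
shortest circuit of $\Gamma$. It is a closed curve meeting $H$ only in $V(\Theta)$.

Each side of $\Theta$ contains a vertex of $H$. Otherwise the edges of $H$ on that side
are chords of $\Theta$, and they cut it into regions with at least three corners each.
Such a region lies in a face of $H$, which is then incident with three vertices of $A$.
So $V(\Theta)$ separates $H$. Hence $|\Theta|\ge4$, and $\Gamma$ has no triangle.

Suppose that $|\Theta|=4$. Since $G$ is $5$-connected, there are vertices $z,z'\in A$ on
opposite sides of $\Theta$. In $\Gamma$, the vertex $z$ is adjacent neither to $z'$ nor to
some two vertices of $\Theta$, contrary to \eqref{two}. So $|\Theta|\ge5$. As $\Theta$ is
induced in $\Gamma$, \eqref{two} gives $|\Theta|=5$. It also shows that any other vertex of
$A$ would be adjacent in $\Gamma$ to all of $\Theta$, creating a triangle. Therefore
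$A=V(\Theta)$.

By $5$-connectivity, every component of $H-A$ is adjacent to all five vertices of $A$.
As $H$ has no $K_{3,3}$ minor, there are exactly two components $K,K'$, one on each side
of $\Theta$. No edge of $H$ joins two vertices of $A$: it would be a chord of $\Theta$, and
would cut off the component on its side from a vertex of $A$. So each vertex of $A$ has at
least two neighbours in $K$ or at least two in $K'$. We may therefore assume that
$a_1,a_2,a_3\in A$ each have two neighbours in $K$.

If $K$ had a cut vertex $t$, then two components of $K-t$ would each have at least four
neighbours in $A$, and hence three in common. With $K'$, these would give a $K_{3,3}$ minor
in $H$. So $K$ has no cut vertex, and $H[K\cup\{a_1,a_2,a_3\}]$ is $2$-connected. Its face
containing $K'$ is bounded by a circuit $C$ through $a_1,a_2,a_3$.

Take $p\in K'$ and a $(p,A)$-$5$-fan in $G$; its inner vertices lie in $K'$. Three of its
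paths end at $a_1,a_2,a_3$, and a fourth extends to $v$ by one edge. By \sref{build},
applied to $C$, $v$ and $p$, the graph $G$ contains a $TK_5$. \QED

\end{document}
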